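\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\X}{\mathbb X}
\newcommand{\dd}{\mathrm d}\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}\newcommand{\vep}{{\vec\epsilon}}
\newcommand{\cY}{\mathcal Y}\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\sZ}{\mathsf Z}\newcommand{\sS}{\mathsf S}\newcommand{\sh}{\mathsf h}
\newcommand{\one}{\mathbf 1}\newcommand{\be}{\mathbf e}
\newcommand{\tv}{d_{\mathrm{TV}}}\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ts}{t^\star}\newcommand{\zs}{z^\star}

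\title{Sharp rates in the intermediate disorder limit of\\ multi-layer semi-discrete directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nica proved that the multi-layer O'Connell--Yor partition functions converge, under intermediate disorder scaling, to the continuum partition functions of O'Connell and Warren. We determine the speed of this convergence. On every compact window, the line ensemble of the polymer with $M$ rows converges to the KPZ line ensemble in total variation. The distance is asymptotic to a positive constant times $M^{-1/2}$, and the law has a complete asymptotic expansion in powers of $M^{-1/2}$. In Nica's white noise coupling, the $L^p$ error for polymers of length $N$ is exactly of order $N^{-1/4}$, and the convergence is almost surely locally uniform in space and time.
\end{abstract}

\tableofcontents

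\section{Introduction}

\subsection{Background and main results}

Let $\xi$ be space-time white noise and let $\rho(t,z)=(2\pi t)^{-1/2}e^{-z^2/2t}$. For $d\in\mathbb N$ and $\beta>0$, the multi-layer continuum partition function of O'Connell and Warren \cite{OW} is
\begin{equation}\label{chaos}
\mathcal Z_d^\beta(t,z)=\rho(t,z)^d\sum_{k\ge0}\beta^kI_k\big(\psi_k^{(t,z)}\big).
\end{equation}
Here $I_k$ is the iterated integral against $\xi$ over $\{0<t_1<\dots<t_k<t\}\times\R^k$, and $\psi_k^{(t,z)}$ is the $k$-point correlation function of $d$ non-intersecting Brownian bridges from $(0,0)$ to $(t,z)$. The field $\mathcal Z^\beta_d$ is continuous and positive \cite{LW}. Put
\[
\cY^t_k(z)=t^{-k(k-1)/2}\prod_{j<k}j!\cdot\mathcal Z^1_k(t,z),\qquad
\mathcal H^t_k=\log\big(\cY^t_k/\cY^t_{k-1}\big),\qquad \cY_0^t=1 .
\]

The field \eqref{chaos} is the intermediate disorder limit of lattice polymers, by \cite{AKQ} for $d=1$ and by \cite{CN} for all $d$. Nica \cite{Nica} proved the corresponding theorem for the semi-discrete polymer of O'Connell and Yor \cite{OY}. He deduced that $\mathcal H^t$ is the KPZ line ensemble, which Corwin and Hammond \cite{CH} had obtained as a subsequential limit. Together, \cite{CH,Nica} give weak convergence of the line ensembles in the locally uniform topology. This is the form used in later work such as \cite{Wu,DS1}; see also \cite{DS2}, and \cite{GRSS,CGS} for one-path variants. These limit theorems come without a rate. A sharp strong rate for a different approximation of the KPZ equation is the subject of \cite{GHS}.

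Our proof requires rows with different drifts, so we allow them from the start.

\begin{defn}\label{def}
A \emph{list} is a finite sequence $\vep=(\ep_1,\dots,\ep_n)$ of positive numbers, and $p_j=\sum_i\ep_i^j$. Let $B_i$ be independent two-sided Brownian motions, and set $W_i(x)=B_i(x)+a_ix$ with $a_i=-\ep_i^{-1}-\frac12$. For $x<y$ let $\mathbf Z(x,y)$ be the upper triangular matrix with entries
\[
\mathbf Z(x,y)_{ij}=\int_{x=x_{i-1}<x_i<\dots<x_j=y}\exp\Big(\sum_{l=i}^j\big(W_l(x_l)-W_l(x_{l-1})\big)\Big)\dd x_i\cdots\dd x_{j-1}.
\]
For a set $I$ of rows, $Z_I(x,y)$ is the minor with rows $I$ and the last $|I|$ columns. By the Karlin--McGregor formula it is the partition function of non-intersecting up/right paths from the rows $I$ at time $x$ to the last $|I|$ rows at time $y$. With $[k]=\{1,\dots,k\}$, define
\[
\cY_k(z)=(\ep_1\cdots\ep_n)^{-k}Z_{[k]}(0,p_1+z),\qquad H_k=\log(\cY_k/\cY_{k-1}),\qquad\cY_0=1 .
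\]
For fixed $d\in\mathbb N$ and $L>0$, let $\mu(\vep)$ and $\mu^t$ be the laws of $H$ and $\mathcal H^t$ restricted to $[d]\times[-L,L]$. For the \emph{constant list} of $M$ entries equal to $\sqrt{t/M}$, write $\mu^{t,M}=\mu(\vep)$.
\end{defn}

For the constant list, $\cY_k$ is exactly the normalized partition function $\mathcal Z_k^{t,M}$ of \cite{CH,Nica}. Corollary 1.7 of \cite{Nica} states that its finite dimensional distributions converge to those of $\cY^t_k$, jointly in $k$. Our main result upgrades this to total variation and gives the exact rate. We write $\|\cdot\|$ for the total variation norm of a signed measure, so that $\tv(\mu,\mu')=\frac12\|\mu-\mu'\|$.

\begin{thm}\label{main}
Fix $d\in\mathbb N$ and $L,t>0$.
\begin{enumerate}
\item[(i)] There are $C,\ep_0>0$ such that every list with $p_2=t$ and $\max_i\ep_i\le\ep_0$ satisfies
\[
\tv\big(\mu(\vep),\mu^t\big)\le C\sum_i\ep_i^3 .
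\]
\item[(ii)] There are finite signed measures $\nu_1,\nu_2,\dots$, with $\nu_1\ne0$, such that for every $m$
\[
\Big\|\mu^{t,M}-\mu^t-\sum_{j=1}^{m}M^{-j/2}\nu_j\Big\|=O\big(M^{-(m+1)/2}\big).
\]
In particular, $\sqrt M\,\tv(\mu^{t,M},\mu^t)$ converges to a limit in $(0,\infty)$.
\end{enumerate}
\end{thm}

The main theorem of \cite{Nica} uses different parameters. Let $\tilde\beta_N=N^{1/4}\beta_N\to\beta>0$ and $x^\star=\lfloor\ts N+\zs\sqrt N\rfloor$. Take $d$ non-intersecting paths from rows $1,\dots,d$ at time $0$ to rows $x^\star+1,\dots,x^\star+d$ at time $\ts N$, in the environment $(\beta_NB_i)_i$. Let $\sZ_N=\sZ_N(\ts,\zs)$ be their partition function divided by its mean, and let $\sZ=\mathcal Z^\beta_d(\ts,\zs)/\rho(\ts,\zs)^d$. Theorem 1.2 of \cite{Nica} says that $\sZ_N\to\sZ$ in law. It also gives convergence in $L^p$ under one coupling that serves all $d,\ts,\zs$ at once; we recall this coupling in Section \ref{sec:L2}.

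\begin{thm}\label{second}
Let $K\subset(0,\infty)\times\R$ be compact, $(\ts,\zs)\in K$ and $p\ge1$. There are $c,C>0$ such that the following hold for large $N$.
\begin{enumerate}
\item[(i)] $\tv(\sZ_N,\sZ)\le C(N^{-1/2}+|\tilde\beta_N-\beta|)$. If $\tilde\beta_N\equiv\beta$ and $\zs\neq0$, then $\tv(\sZ_N,\sZ)\ge cN^{-1/2}$.
\item[(ii)] In Nica's coupling, $\sup_K\|\sZ_N-\sZ\|_p\le C(N^{-1/4}+|\tilde\beta_N-\beta|)$. If $\tilde\beta_N\equiv\beta$, then $\|\sZ_N-\sZ\|_p\ge cN^{-1/4}$.
\item[(iii)] In the same coupling, if $\tilde\beta_N\equiv\beta$ and $\gamma<1/4$, then $N^\gamma\sup_K|\sZ_N-\sZ|\to0$ almost surely.
\end{enumerate}
\end{thm}

\begin{rem}
The total variation bounds concern one time slice. For joint laws at several times we prove only what follows from (ii) and (iii). We prove no lower bound in (i) when $\zs=0$, where the moments converge at the faster rate $N^{-1}$.
\end{rem}

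Theorem \ref{main} rests on a description of what a single extra row does to the law. We say that an estimate holds \emph{for fine lists} if, for each $T\ge1$, there is $\ep_0>0$ such that it holds with uniform constants whenever $T^{-1}\le p_2\le T$ and all entries are at most $\ep_0$.

\begin{thm}\label{row}
There are signed measures $A_j\mu(\vep)$, with $A_0\mu=\mu$ and $A_1\mu=0$, such that for every $m$ and for fine lists $(\vep,\eta)$,
\begin{equation}\label{reg}
\mu(\vep,\eta)=\sum_{j<m}\eta^jA_j\mu(\vep)+O(\eta^m),\qquad A_j\mu(\vep)=O(1)\quad(j<m),
\end{equation}
in total variation norm.
\end{thm}

Given Theorem \ref{row}, we use Lindeberg's replacement method: splitting a row $\eta$ into two rows $\eta/\sqrt2$ changes the law by $O(\eta^3)$. The proof of Theorem \ref{row} has three steps. The Gibbs property of \cite{CH} replaces a bounded test function by a smooth one. O'Connell's theorem \cite{OC} lets us put the new row first, where it affects the polymer only near its starting point. As the starting point moves, the effect of the new row is a fast variable with a linear restoring drift, and we average it out in the manner of \cite{PSV}. To treat all endpoints together we use the Gauss decomposition underlying the geometric RSK correspondence \cite{BBO,NY}.

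\subsection{Applications of Theorem \ref{main}}

\begin{cor}
The polymer line ensemble with $M$ rows and the KPZ line ensemble can be coupled so that they are identical on $[d]\times[-L,L]$ with probability $1-O(M^{-1/2})$. No coupling achieves $1-o(M^{-1/2})$.
\end{cor}
\begin{proof}
This is the coupling characterization of total variation, applied to Theorem \ref{main}(ii).
\end{proof}

\begin{cor}
The map $t\mapsto\mu^t$ is infinitely differentiable in total variation norm.
\end{cor}
\begin{proof}
Apply Lemma \ref{limit} below to $\mu,A_2\mu,A_2^2\mu,\dots$.
\end{proof}

\subsection{Outline}
Section \ref{sec:main} derives Theorems \ref{main} and \ref{second}(i) from Theorem \ref{row} and from the moment estimates in Proposition \ref{mom}. These estimates are proved in Section \ref{sec:mom}, and Theorem \ref{row} in Section \ref{sec:row}. Section \ref{sec:L2} proves Theorem \ref{second}(ii) and (iii).

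\subsection{Notation}
The space $\X_{d,L}=C([d]\times[-L,L])$ carries the supremum norm. Its element $\be_k$ is $1$ on line $k$ and $0$ elsewhere, and $\one=\sum_k\be_k$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and $\circ$ denotes a Stratonovich differential. Constants and the threshold $\ep_0$ may depend on $T$, the window, and the orders of the moments, derivatives and expansions involved. They do not depend on the number of rows.

\section{Definitions and Proof of Main Results}\label{sec:main}

\subsection{The quantum Toda diffusion}

Let $V(x)=\sum_{i<n}e^{x_{i+1}-x_i}$, and let $\Psi_a$, $a\in\R^n$, be the class-one Whittaker function on $\R^n$, normalized as in \cite{OC}. It is smooth, positive, symmetric in $a$ and of at most exponential growth. It satisfies $(\frac12\Delta-V)\Psi_a=\frac12|a|^2\Psi_a$, and adding $c$ to every coordinate multiplies it by $e^{c\sum a_i}$. We use two published facts.

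\begin{prop}\label{known}
(a) \cite[Theorem 3.1 and Section 4]{OC} The process $X_k(\tau)=\log(Z_{[k]}/Z_{[k-1]})(0,\tau)$, $k\le n$, is a diffusion with generator $\frac12\Delta+\nabla\log\Psi_a\cdot\nabla$. The density of $X(\tau)$ is $e^{-\tau|a|^2/2}\Psi_a\vartheta_\tau$, where $\vartheta_\tau$ does not depend on $a$.

(b) \cite{Bab,BC,vDE} For generic $a$ we have $e^{x_1+\dots+x_k}\Psi_a(x)=\mathcal P_k\Psi_a(x)$, where $\mathcal P_k$ acts on $a$ by
\[
\mathcal P_kf(a)=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}(a_i-a_j)^{-1}f(a+1_I).
\]
\end{prop}

The process $H(z)$ is $X(p_1+z)$ shifted by a common constant, so it is the same diffusion. Hence $\mu(\vep)$ is symmetric in the entries of $\vep$. This diffusion is a Doob transform of Brownian motion killed at rate $V$, so $H$ has the \emph{Gibbs property}: given everything else, the first $d$ lines on an interval are Brownian bridges reweighted by $\exp(-\sum_{i\le d}\int e^{H_{i+1}-H_i})$.

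For a multi-index $\alpha$, put $\pi_\alpha=\partial^\alpha\Psi_a/\Psi_a$, and let $1_j$ denote the $j$-th unit multi-index. Let
\[
e_k(t,z)=\E\cY^t_k(z)=t^{-k(k-1)/2}\rho(t,z)^k\prod_{j<k}j!.
\]

\begin{prop}\label{mom}
Fix $k,d,p\in\mathbb N$, $L>0$ and $\alpha$. For fine lists and $z,z'\in[-L,L]$:
\begin{enumerate}
\item[(a)] $\E\exp(p\|H\|_{\X_{d,L}})\le C$ and $\|\cY_k(z)^{\pm1}-\cY_k(z')^{\pm1}\|_p\le C|z-z'|^{1/2}$.
\item[(b)] $\|\pi_\alpha(H(z))\|_p\le C$.
\item[(c)] For constant lists, locally uniformly in $t$,
\[
\E\cY_1(z)=\rho(t,z)-\frac{t^{3/2}}{3\sqrt M}\partial_z^3\rho(t,z)+O(M^{-1}),\qquad
\E\cY_k(0)^p=\E\cY^t_k(0)^p+O(M^{-1}).
\]
\end{enumerate}
\end{prop}

\subsection{Smoothing by resampling}

\begin{lem}\label{smooth}
Let $\Phi:\X_{d,L}\to[-1,1]$ be measurable. There is a smooth $F:\X_{d+1,L+1}\to\R$ with $\E\Phi(H)=\E F(H)$ for every ensemble $H$ with the Gibbs property. Moreover,
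\begin{equation}\label{tame}
\|D^jF(h)\|\le C_je^{2j\|h\|}\qquad(j\ge0),
\end{equation}
where $C_j$ does not depend on $\Phi$.
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ be Brownian bridges on $J=[-L-1,L+1]$ that vanish at both ends. Given $h$, let $\gamma_i$ be $\omega_i$ plus the piecewise linear function that vanishes on $[-L,L]$ and agrees with $h_i$ at the ends of $J$. Put $\gamma_{d+1}=h_{d+1}$ and
\[
\mathcal V=\sum_{i\le d}\int_Je^{\gamma_{i+1}-\gamma_i},\qquad
\mathcal U=\mathcal V-\sum_{i\le d}\sum_\pm h_i(\pm(L+1))\,\omega_i(\pm L).
\]
Let $\E_h$ denote expectation for the law of $\omega$ reweighted by $e^{-\mathcal U}$. By the Cameron--Martin formula, under $\E_h$ the curves $\gamma$ have the Gibbs law with boundary data $h$. Since $\gamma_i=\omega_i$ on $[-L,L]$, we may take $F(h)=\E_h\Phi(\omega)$.

Each derivative of $\mathcal U$ in $h$ is bounded by a constant times $\mathcal V+\|\omega\|$. We may differentiate under the expectation because $\mathcal V^je^{-\mathcal V}$ is bounded. This gives $\|D^jF(h)\|\le C_j\E_h(1+\mathcal V+\|\omega\|)^j$. Jensen's inequality gives $\E e^{-\mathcal U}\ge e^{-\E\mathcal V}$, and therefore
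\[
\log\E_he^{\mathcal V+\|\omega\|}\le C(1+\|h\|)^2+\E\mathcal V\le Ce^{2\|h\|}.
\]
Markov's inequality now bounds the moments of $\mathcal V+\|\omega\|$ as required.
\end{proof}

\subsection{Replacing rows -- Proof of Theorem \ref{main}}

Call a function $\phi$ from fine lists to signed measures \emph{regular} if it is symmetric and has an expansion \eqref{reg} with $A_0\phi=\phi$ and $A_1\phi=0$. Theorem \ref{row} says that $\mu$ is regular.

\begin{lem}\label{two}
If $\phi$ is regular, then so is each $A_j\phi$. Moreover $A_iA_j\phi=A_jA_i\phi$, and for every $m$
\begin{equation}\label{twovar}
\phi(\vep,\eta,\eta')=\sum_{i+j<m}\eta^i\eta'^jA_iA_j\phi(\vep)+O\big(\max(\eta,\eta')^m\big).
\end{equation}
\end{lem}

\begin{proof}
Let $g(\eta,\eta')=\phi(\vep,\eta,\eta')$, where a zero entry is omitted. On $[0,\delta]^2$, let $J_\delta$ and $J'_\delta$ be Lagrange interpolation in the first and second variable at $m+1$ equally spaced nodes. Their norms depend only on $m$. By \eqref{reg} at order $m+1$,
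\[
g-J_\delta J'_\delta g=(g-J_\delta g)+J_\delta(g-J'_\delta g)=O(\delta^{m+1})\quad\text{on }[0,\delta]^2 .
\]
Hence the coefficients of the polynomial $J_\delta J'_\delta g$ satisfy $c_{ij}(\delta)-c_{ij}(\delta/2)=O(\delta^{m+1-i-j})$. Sum this over dyadic scales, starting from a fixed $\delta$ at which the coefficients are $O(1)$. For $i+j\le m$ we get $c_{ij}(\delta)=c_{ij}+O(\delta^{m+1-i-j})$ with $c_{ij}=O(1)$. For $i+j>m$ we get $c_{ij}(\delta)\delta^{i+j}=O(\delta^m)$. This proves \eqref{twovar} with coefficients $c_{ij}$. They are unique, so $c_{ij}=c_{ji}$ and $c_{0j}=A_j\phi(\vep)$.

Now compare this expansion with \eqref{reg} for the list $(\vep,\eta)$, over $0<\eta'\le\eta$. We find
\[
A_j\phi(\vep,\eta)=\sum_{i<m-j}c_{ij}\eta^i+O(\eta^{m-j}).
\]
The case $j=1$ gives $c_{i1}=0$, and hence $c_{1j}=0$. So $A_j\phi$ is regular and $A_iA_j\phi=c_{ij}$.
\end{proof}

\begin{lem}\label{limit}
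If $\phi$ is regular, there is a function $\phi^\infty$ on $(0,\infty)$ such that $\phi(\vep)=\phi^\infty(p_2)+O(p_3)$ for fine lists. It is locally Lipschitz, and its derivative is $(A_2\phi)^\infty$.
\end{lem}

\begin{proof}
View a list with $p_2=t$ as a partition of $[0,t]$ into intervals of lengths $\ep_i^2$. By \eqref{reg} and \eqref{twovar} with $m=3$, cutting an interval of length $\lambda$ at any point changes $\phi$ by $O(\lambda^{3/2})$.

Take two such lists $\vep,\vep\,'$, and let $\delta$ be smaller than all their interval lengths. Bisect each interval repeatedly until all lengths lie in $(\delta/2,\delta]$. Since $\sum_j2^j(2^{-j}\lambda)^{3/2}=O(\lambda^{3/2})$, this costs $O(p_3+p_3')$. Each resulting partition has at most $2t/\delta$ intervals, so passing to their common refinement costs $O(\delta^{1/2})$. Letting $\delta\to0$ gives $\phi(\vep)-\phi(\vep\,')=O(p_3+p_3')$. This proves the first claim.

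For $t'>t$, append $M$ entries $\sqrt{(t'-t)/M}$ to a list with $p_2=t$. Apply \eqref{reg} at each step and let all entries tend to zero. This gives $\phi^\infty(t')-\phi^\infty(t)=O(t'-t)$. The same bound holds for $A_2\phi$. Repeating the argument and keeping the terms of order $\eta^2$ gives $\phi^\infty(t')-\phi^\infty(t)=\int_t^{t'}(A_2\phi)^\infty$.
\end{proof}

\begin{lem}\label{edge}
Let $\phi$ be regular, and let $\phi_M$ be its value on the constant list. Then $\phi_M$ has an asymptotic expansion to all orders in $M^{-1/2}$, locally uniformly in $t$. The leading term is $\phi^\infty(t)$, and all coefficients are locally Lipschitz in $t$.
\end{lem}

\begin{proof}
The $A_j$ commute, so we may write $A(\ep):=\sum_j\ep^jA_j=\exp(\ep^2A_2+\ep^2K(\ep))$ as formal power series. Here $K(\ep)=\ep A_3+\cdots$ has coefficients polynomial in the $A_j$. Put $R(u,v)=\exp(-uK(\ep)-vK(\ep/\sqrt2))$. Then
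\begin{equation}\label{formal}
A(\ep)R(u+\ep^2,v)=e^{\ep^2A_2}R(u,v)=A(\ep/\sqrt2)^2R(u,v+\ep^2).
\end{equation}
Let $R_m$ be $R$ with all terms of order $\ep^m$ and higher removed, where $m\ge3$. Now set $\ep=\sqrt{t/M}$. For $0\le l\le M$, evaluate $R_m(l\ep^2,(M-l)\ep^2)\phi$ on the list with $l$ entries $\ep$ and $2(M-l)$ entries $\ep/\sqrt2$. By \eqref{reg}, \eqref{twovar} and \eqref{formal}, consecutive values differ by $O(\ep^m)$.

The value at $l=M$ is $\tilde\phi_M:=(R_m(t,0)\phi)_M$, and the value at $l=0$ is $\tilde\phi_{2M}$. So $\tilde\phi_M-\tilde\phi_{2M}=O(\ep^{m-2})$. Sum along $M,2M,4M,\dots$ and use Lemma \ref{limit}:
\[
\phi_M+\sum_{1\le j<m}\ep^j\big(P_j(t)\phi\big)_M=\phi^\infty(t)+O(\ep^{m-2}).
\]
Here each $P_j(t)$ is a polynomial in $t$ and the $A_i$. Every function $A_{i_1}\cdots A_{i_r}\phi$ is regular, so the lemma follows by induction on the order of the expansion.
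\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemmas \ref{limit} and \ref{edge} to $\mu$. Corollary 1.7 of \cite{Nica} identifies $\mu^\infty(t)=\mu^t$. It remains to show that $\nu_1\neq0$. If $\nu_1=0$, then $\tv(\mu^{t,M},\mu^t)=O(M^{-1})$. A maximal coupling, H\"older's inequality and Proposition \ref{mom}(a) then give $\E\cY_1(z)-\rho(t,z)=O(M^{-3/4})$ on $[-L,L]$. This contradicts Proposition \ref{mom}(c).
\end{proof}

\subsection{One-point laws -- Proof of Theorem \ref{second}(i)}

Let $t=\beta^4\ts$ and $M=x^\star+d$, and put
\[
t_N=\beta_N^4(\ts N)^2/M=\tilde\beta_N^4\big(\ts-\zs N^{-1/2}+O(N^{-1})\big).
\]
By Brownian scaling, $\sZ_N$ has the law of $\cY_d(0)/\E\cY_d(0)$ for the constant list with parameters $t_N,M$. By the shear and scale invariance of $\xi$, $\sZ$ has the law of $\cY^t_d(0)/e_d(t,0)$.

For measurable $|\varphi|\le1$, set $\Phi(h)=\varphi(e^{h_1(0)+\dots+h_d(0)}/e_d(t,0))$. Then $\E\varphi(\sZ_N)=\E\Phi(H+c_N\one)$, where by Proposition \ref{mom}(c)
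\[
c_N=d^{-1}\log\big(e_d(t,0)/e_d(t_N,0)\big)+O(N^{-1}).
\]
A common shift preserves the Gibbs property. So Lemma \ref{smooth} and Proposition \ref{mom}(a) give
\begin{equation}\label{shift}
\E\varphi(\sZ_N)=\E F(H+c_N\one)=\int\Phi\,\dd\mu^{t_N,M}+c_N\,\E DF(H)[\one]+O(c_N^2),
\end{equation}
uniformly in $\varphi$. The upper bound now follows from Lemma \ref{limit}.

Suppose $\tilde\beta_N\equiv\beta$. By that lemma on the larger window and the Cauchy--Schwarz inequality, replacing $H$ by $\mathcal H^t$ in $\E DF(H)[\one]$ costs $O(N^{-1/4})$. Lemmas \ref{limit} and \ref{edge} then turn \eqref{shift} into
\[
\E\varphi(\sZ_N)-\E\varphi(\sZ)=N^{-1/2}\Lambda(\varphi)+O(N^{-3/4}),
\]
where $\Lambda$ does not depend on $N$. The lower bound holds unless $\Lambda\equiv0$. In that case $\tv(\sZ_N,\sZ)=O(N^{-3/4})$, and H\"older's inequality gives $\E\sZ_N^2-\E\sZ^2=O(N^{-2/3})$. But by Proposition \ref{mom}(c),
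\[
\E\sZ_N^2-\E\sZ^2=v(t_N)-v(t)+O(N^{-1}),\qquad v(t)=\sum_kt^{k/2}\|\psi_k^{(1,0)}\|_{L^2}^2 .
\]
Since $v'>0$, this has exact order $N^{-1/2}$ when $\zs\ne0$. Hence $\Lambda\not\equiv0$. \qed

\section{Moment Bounds -- Proof of Proposition \ref{mom}}\label{sec:mom}

\subsection{Positive moments}

The following formula and its derivation are those of Borodin and Corwin \cite{BC}. We repeat the argument to fix the normalization and the contours. Put $\chi(w)=\prod_le^{\ep_lw}/(1+\ep_lw)$.

\begin{lem}
For fine lists,
\begin{equation}\label{contour}
\E\cY_k(z)^p=\frac1{k!^p}\int\prod_{r<r'}\prod_{i,j}\frac{w_{ri}-w_{r'j}}{w_{ri}-w_{r'j}-1}\prod_r\prod_{i\ne j}(w_{ri}-w_{rj})\prod_{r,i}e^{zw_{ri}}\chi(w_{ri})\frac{\dd w_{ri}}{2\pi\ii}.
\end{equation}
Here $r,r'\in[p]$ and $i,j\in[k]$, and $w_{ri}$ runs upward along $\operatorname{Re}w=p+1-2r$.
\end{lem}

\begin{proof}
By continuity we may assume that $a$ is generic. Let $\tau=p_1+z$ and $\Theta(a)=e^{\tau|a|^2/2}$. Proposition \ref{known} gives $\E Z_{[k]}(0,\tau)^p=\Theta^{-1}\mathcal P_k^p\Theta$. For a product $f(a)=\prod_lg(a_l)$, the residue theorem gives
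\[
\mathcal P_kf(a)=\frac{f(a)}{k!}\oint\prod_{i\ne j}(w_i-w_j)\prod_{i=1}^k\frac{g(w_i+1)}{g(w_i)}\prod_l\frac1{w_i-a_l}\,\frac{\dd w_i}{2\pi\ii},
\]
where the contour encloses the $a_l$ and no other pole. As a function of $a$, the right side is a superposition of products, so the formula can be iterated. Each contour must enclose the later ones and their translates by $1$.

Substitute $w\to w-\frac12$ and multiply by $(\prod_l\ep_l)^{-kp}$. This produces the integrand of \eqref{contour}. Take the $r$-th contour to be the boundary of the rectangle $[-R+2r,p+1-2r]\times[-R+2r,R-2r]$. The cross factors are then bounded by $2$, and $e^{\tau w}$ is bounded. For $n\ge2k$, only the right-hand sides of the rectangles survive as $R\to\infty$.
\end{proof}

For $|c|\le p$ and small $\ep_0$, concavity of the logarithm gives
\begin{equation}\label{decay}
|\chi(c+\ii y)|\le C\prod_l(1+\ep_l^2y^2/2)^{-1/2}\le C(1+\ep_0^2y^2/2)^{-1/(2T\ep_0^2)} .
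\end{equation}
This decays faster than any prescribed power once $\ep_0$ is small enough. Hence $\E\cY_k(z)^p\le C$. Also $\chi(w)-e^{p_2w^2/2}\to0$ locally uniformly as $\max\ep_l\to0$. By dominated convergence and the Gaussian Mehta integral, $\E\cY_k(z)-e_k(p_2,z)\to0$ uniformly. So $\E\cY_k(z)\ge c>0$ for fine lists.

For a constant list with entries $\ep$, and for any fixed $q$, on the contours we have
\[
\chi(w)=e^{tw^2/2}\big(1-\tfrac13t\ep w^3\big)+O\big(\ep^2(1+|w|)^{-q}\big).
\]
This follows from Taylor's formula when $|w|\le\ep^{-1/4}$, and from \eqref{decay} otherwise. Taking $k=p=1$ gives the first formula of (c). At $z=0$, the substitution $w_{ri}\to-w_{p+1-r,i}$ preserves the contours and the limiting integrand, and changes the sign of $\sum w_{ri}^3$. So the term of order $\ep$ vanishes. The leading term is $\E\cY_k^t(0)^p$, by \cite{Nica} and uniform integrability. This proves (c).

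\subsection{Negative moments}

We use convexity, as in \cite{MF,PV}. The function $f=\log\cY_k(z)$ is a continuous convex function of the Brownian paths. By Ehrhard's inequality \cite[Sections 4.2 and 4.4]{Bog}, the map
\[
g(u)=\mathsf N^{-1}\big(\mathbb P(f\le u)\big)
\]
is concave, where $\mathsf N$ is the standard normal distribution function. The Paley--Zygmund and Markov inequalities give constants $u_1<u_2$ and $\kappa>0$, independent of the list, with $\mathbb P(f\le u_1)\le1-2\kappa$ and $\mathbb P(f\le u_2)\ge1-\kappa$. By concavity, $g(u)\le C-c(u_1-u)$ for $u\le u_1$. So $f$ has a uniform Gaussian lower tail. We conclude that
\begin{equation}\label{point}
\E e^{p|H_k(z)|}\le C\qquad(|z|\le L).
\end{equation}

\subsection{Derivatives of the Whittaker function}

Let $\omega$ be Brownian motion in $\R^n$. Since $\Psi_a$ grows at most exponentially, the Feynman--Kac formula applies to it. After a Cameron--Martin shift it reads
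\[
\Psi_a(x+v)=e^{-|a|^2/2}\,\E\Big[\exp\Big(v\cdot\omega_1-\tfrac12|v|^2-\int_0^1V\big(x+\omega_r+(1-r)v\big)\dd r\Big)\Psi_a(x+\omega_1)\Big].
\]
Suppose $\alpha$ is supported in $[D]$, and apply $\partial_v^\alpha$ at $v=0$. This is legitimate because $V(\cdot+v)\ge\frac12V$ for small $v$. We obtain $\pi_\alpha(H(z))=\E[P_\alpha\mid H(z)]$, where $P_\alpha$ is a polynomial, depending only on $\alpha$, in the variables
\[
H_i(z+1)-H_i(z),\qquad\int_0^1(1-r)^je^{(H_{i+1}-H_i)(z+r)}\dd r\qquad(i\le D).
\]
So (b) follows from \eqref{point}. For a fixed list, the same argument gives finite moments for every $\alpha$, since $|\log Z_{[k]}|\le C_{\vep}(1+\sup|B|)$ for all $k\le n$.

The drift of $H_i$ is $\pi_{1_i}(H)$. By (b), $\|H_i(z)-H_i(z')\|_p\le C|z-z'|^{1/2}$. Together with \eqref{point}, this gives the increment bound in (a). Kolmogorov's criterion, applied to $\cY_k^{\pm1}$, gives the rest of (a). \qed

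\section{Adding a Row -- Proof of Theorem \ref{row}}\label{sec:row}

By Lemma \ref{smooth}, after enlarging the window, it suffices to expand $\E F(H)$ for a function $F$ on $\X=\X_{d,L}$ that satisfies \eqref{tame}. Every error term below involves only finitely many of the constants $C_j$. The variable $s$ ranges over a fixed compact interval.

\subsection{Moving the starting point}

Define $\cY_k(s,z)$ and $H_k(s,z)$ as in Definition \ref{def}, but with the paths starting at time $-s$. Write $H(s)\in\X$ for the resulting curves. By translation invariance, $H(s)$ has the law of the original ensemble shifted by $s$, so Proposition \ref{mom} applies to it.

Put $G_k(s)=H_k(s,L+1)$ for $k\le n$. Rotating the environment by $180^\circ$ reverses the order of the drifts. Hence $G$ has the law of $H(0,L+1+\cdot)$. In its own filtration,
\begin{equation}\label{G}
\dd G_j=\dd\widetilde B_j+\pi_{1_j}(G)\dd s,
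\end{equation}
where the $\widetilde B_j$ are independent Brownian motions.

If $i\in I$, $i<n$ and $i+1\notin I$, let $I^i$ be $I$ with $i$ replaced by $i+1$. Sums over $I^i$ run over all such $i$.

\begin{lem}\label{gauss}
There are nonnegative processes $u_I(s)\in C[-L,L]$, adapted to $G$, such that
\begin{equation}\label{u}
u_{[k]}(s,z)=\frac{\cY_k(s,z)}{\cY_k(s,L+1)},\qquad\partial_su_I=\sum_ie^{G_{i+1}-G_i}u_{I^i}.
\end{equation}
For fixed $I,k$ and fine lists, $\|u_I(s)\|$ and $\|1/u_{[k]}(s)\|$ have bounded moments of any fixed order.
\end{lem}

\begin{proof}
Let $\check W_i(s)=-W_i(-s)$, and let $\mathbf E$ be the matrix with ones on the superdiagonal and zeros elsewhere. As a function of $s$, the matrix $\mathbf Z=\mathbf Z(-s,y)$ satisfies
\begin{equation}\label{matrix}
\dd\mathbf Z=\big(\operatorname{diag}(\circ\,\dd\check W)+\mathbf E\,\dd s\big)\mathbf Z .
\end{equation}
Let $\mathbf J$ send the $j$-th basis vector to $(-1)^{j-1}$ times the $(n+1-j)$-th, and put $y_0=p_1+L+1$. The leading principal minors of $\mathbf Z(-s,y_0)\mathbf J$ are the positive numbers $Z_{[k]}(-s,y_0)$. So this matrix has a Gauss decomposition $\mathbf{LDU}$, with $\mathbf L,\mathbf U$ unipotent and $\mathbf D_{kk}=e^{G_k}\prod_l\ep_l$. Insert it in \eqref{matrix}, conjugate by $\mathbf L$, and compare the strictly upper triangular parts. The result is
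\[
\partial_s\mathbf U=\mathbf D^{-1}\mathbf E\mathbf D\,\mathbf U .
\]
The matrix
\[
(\mathbf{LD})^{-1}\mathbf Z(-s,p_1+z)=\mathbf U\mathbf J^{-1}\mathbf Z(p_1+z,y_0)^{-1}
\]
solves the same equation. Let $u_I(s,z)$ be its minor with rows $I$ and the last $|I|$ columns. Then \eqref{u} holds.

At $s_*=-p_1-z$ the matrix is the lower triangular matrix $(\mathbf{LD})^{-1}$. So $u_I(s_*,z)=0$ unless $I$ consists of the last $|I|$ rows, in which case it equals $\prod_{i\in I}\mathbf D_{ii}^{-1}$. It follows from \eqref{u} that $u_I$ is adapted, nonnegative and nondecreasing in $s$.

Monotonicity gives $u_I(s+1)\ge u_{I^i}(s)\int_s^{s+1}e^{G_{i+1}-G_i}$. By Jensen's inequality,
\[
\|u_{I^i}(s)\|\le\|u_I(s+1)\|\int_s^{s+1}e^{G_i-G_{i+1}} .
\]
Every $I$ is reached from $[\,|I|\,]$ by finitely many such moves. Proposition \ref{mom}(a) completes the proof.
\end{proof}

For $v\in\X$, let $(\sS v)_k=v_k-v_{k-1}$, with $v_0=0$. With $u=(u_{[k]})_{k\le d}$, we have
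\[
H(s)=\sum_{k\le d}G_k\be_k+\sS\log u,\qquad \dd H_k=\dd G_k+b_k\,\dd s,\qquad b=\sS(\partial_su/u).
\]

\subsection{The new row}

By symmetry we may insert the entry $\eta$ as row $0$, with an independent Brownian motion. Let $\check B_0(s)=-B_0(-s)$, and define
\[
1+Y_k(s,z)=\eta^{-k}\,\frac{Z_{\{0,\dots,k-1\}}}{Z_{[k]}}(-s,p_1+z),\qquad H'(s)=H(s)+\sS\log(1+Y(s)).
\]
Here $p_1$ refers to the list $\vep$. The new entry increases $p_1$ by $\eta$. Therefore $H'(s)$, evaluated at $s=\eta$, has the law of the ensemble of the list $(\vep,\eta)$. By Proposition \ref{mom}(a) for both lists, $\|(1+Y)^{\pm1}\|$ has bounded moments, and
\begin{equation}\label{Yinc}
\|Y_k(s,z)-Y_k(s,z')\|_p\le C|z-z'|^{1/2}.
\end{equation}

\begin{lem}
The process $Y$ is adapted to $(G,\check B_0)$, and
\begin{equation}\label{Y}
\dd Y_k=(1+Y_k)\circ(\dd\check B_0-\dd G_k)-(\tfrac12+b_k)(1+Y_k)\,\dd s-\eta^{-1}(\sS Y)_k\,\dd s .
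\end{equation}
\end{lem}

\begin{proof}
By \eqref{matrix}, $\dd Z_I=Z_I\circ\sum_{i\in I}\dd\check W_i+\sum_iZ_{I^i}\dd s$. For $k\ge2$ we have the Pl\"ucker relation
\[
Z_{\{0,\dots,k-2,k\}}Z_{[k-1]}-Z_{\{0,\dots,k-1\}}Z_{\{1,\dots,k-2,k\}}=Z_{\{0,\dots,k-2\}}Z_{[k]} .
\]
Hence $Q_k=Z_{\{0,\dots,k-1\}}/Z_{[k-1]}$ satisfies
\[
\dd Q_k=Q_k\circ\dd\check W_0+Q_{k-1}e^{H_k-H_{k-1}}\dd s .
\]
For $k=1$ the last term is $Z_{[1]}\dd s$. Counting jump times shows that $Q_k=O((s-s_*)^{n+1-k})$ as $s\downarrow s_*$. So $Q_k$ starts from $0$, and it is adapted by induction on $k$. Finally, $1+Y_k=\eta^{-k}Q_ke^{-H_k}/\prod_l\ep_l$ and $\dd\check W_0=\dd\check B_0-(\eta^{-1}+\frac12)\dd s$. These give \eqref{Y}.
\end{proof}

\subsection{Averaging}

\begin{defn}
An \emph{observable} is a finite formal sum of terms $f(G,u)[Y,\dots,Y]\,\pi_\alpha(G)$. Here $f$ is a smooth function of finitely many $G_i$ and $u_I$, with values in the bounded $q$-linear forms on $\X$. We require that $f$ and each of its derivatives be bounded by a polynomial in the $e^{\pm G_i}$, $\|u_I\|$ and $\|1/u_{[k]}\|$. We call $q$ the \emph{degree} of the term. The degree zero part of $\cO$ is denoted $\Pi\cO$, and $\av\cO_s$ is the expectation of $\cO$ at time $s$.
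\end{defn}

By H\"older's inequality, Proposition \ref{mom} and Lemma \ref{gauss}, each observable satisfies $\av\cO_s=O(1)$ for fine lists. If $\cO$ has degree zero, then $\av\cO_s$ does not depend on $\eta$.

For a function $f(G,u,Y)$, define
\begin{gather*}
\nabla_0f=D_Yf[\one+Y],\qquad\nabla_jf=\partial_{G_j}f-D_Yf[(\one+Y)\be_j]\quad(j\ge1),\\
\mathcal Tf=D_uf[\partial_su]-D_Yf[(\tfrac12\one+b)(\one+Y)],\qquad\cN f=D_Yf[\sS Y].
\end{gather*}
Here $\be_j=0$ for $j>d$, the term $D_uf[\partial_su]$ includes all the $u_I$, and $\partial_su_I$ stands for the right side of \eqref{u}. Set $\cN(f\pi_\alpha)=(\cN f)\pi_\alpha$ and
\[
\cL(f\pi_\alpha)=\Big(\frac12\sum_{j\ge0}\nabla_j^2f+\mathcal Tf\Big)\pi_\alpha+\sum_{j\ge1}(\nabla_jf)\pi_{\alpha+1_j}+f\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(\partial^\gamma V)\pi_{\alpha-\gamma}.
\]
Only finitely many terms are nonzero, and their number does not grow with $n$. So $\cL$ maps observables to observables. It depends on neither $\vep$ nor $\eta$, and it lowers degrees by at most two.

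\begin{lem}
For every observable, $\partial_s\av\cO_s=\av{\cL\cO}_s-\eta^{-1}\av{\cN\cO}_s$.
\end{lem}

\begin{proof}
The processes $u_I$ and $\log(1+Y_k)-\check B_0+G_k$ are $C^1$ in $s$ with values in $C[-L,L]$. So the finite dimensional It\^o formula applies, and we use \eqref{G}, \eqref{u} and \eqref{Y}. By the eigenvalue equation, the drift of $\pi_\alpha(G)$ is
\[
\Psi_a^{-1}\big(\tfrac12\Delta-V-\tfrac12|a|^2\big)\partial^\alpha\Psi_a=\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(\partial^\gamma V)\pi_{\alpha-\gamma}.
\]
The drift in \eqref{G} contributes $\sum_j(\nabla_jf)\pi_{1_j}\pi_\alpha$. The cross variation of $f$ and $\pi_\alpha$ contributes $\sum_j(\nabla_jf)(\pi_{\alpha+1_j}-\pi_{1_j}\pi_\alpha)$. The products of two $\pi$'s cancel, and the stated drift remains. The local martingale part is a martingale, because for a fixed list every $\pi_\gamma(G)$ has finite moments.
\end{proof}

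In particular, if $\cO$ has degree zero then $\av\cO_s$ is smooth in $s$, with bounded derivatives $\av{\cL^j\cO}_s$.

\begin{lem}\label{avg}
For every observable $\cO$ there are observables $\cO_j$ of degree zero, with $\cO_0=\Pi\cO$, such that for every $m$
\[
\av\cO_s=\sum_{j<m}\eta^j\av{\cO_j}_s+O(\eta^m).
\]
If all terms of $\cO$ have degree at least $q\ge1$, then $\av\cO_s=O(\eta^{\lceil q/2\rceil})$ and $\cO_1=\Pi\cL\cN^{-1}\cO$.
\end{lem}

\begin{proof}
Let $\cO$ be homogeneous of degree $q\ge1$. Since $1-\sS$ is nilpotent, so is $q-\cN$ on terms of degree $q$. Thus $\cN$ is invertible on such terms, and
\[
e^{-v\cN}\cO=e^{-qv}\sum_i\frac{v^i}{i!}(q-\cN)^i\cO
\]
is a finite sum. The previous lemma gives
\begin{equation}\label{duhamel}
\av\cO_s=\av{e^{-\cN/\eta}\cO}_{s-1}+\eta\int_0^{1/\eta}\av{\cL e^{-v\cN}\cO}_{s-\eta v}\,\dd v .
\end{equation}
The first term is $O(e^{-1/2\eta})$.

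We argue by induction on $m$, for all observables and all compact ranges of $s$ at once. The case $m=0$ is boundedness. Given the case $m$, apply it to the finitely many observables $\cL(q-\cN)^i\cO$ in \eqref{duhamel}. Expand the resulting degree zero averages around $s$ by Taylor's formula, and integrate against $v^ie^{-qv}$. This gives the case $m+1$, and the formula for $\cO_1$. Since $\cL$ lowers degrees by at most two, the bound $O(\eta^{\lceil q/2\rceil})$ follows from \eqref{duhamel} by induction as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{row}]
Apply Lemma \ref{avg} to $Y_k(z)^{2p}$. This gives $\|Y_k(s,z)\|_{2p}\le C\eta^{1/2}$, uniformly in $z$. Combined with \eqref{Yinc}, it bounds the increments in $z$ by $C\eta^{1/4}|z-z'|^{1/4}$ in $L^p$. By Kolmogorov's criterion, $\|Y(s)\|=O(\eta^{1/4})$ in every fixed $L^p$.

Expand $F(H')=F(H+\sS\log(1+Y))$ around $Y=0$, with remainder of order $4m$. By \eqref{tame}, the remainder has expectation $O(\eta^m)$. The Taylor polynomial is an observable. So by Lemma \ref{avg},
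\[
\E F(H'(s))=\sum_{j<m}\eta^j\av{\cO_j}_s+O(\eta^m),\qquad\cO_0=F(H).
\]
Set $s=\eta$ and expand each average around $s=0$. This gives an expansion in $\eta$ whose coefficients are bounded and depend only on $F$ and $\vep$.

The coefficient of $\eta$ is $\av{\cO_1+\cL F}_0$, and we show that it vanishes. Write $F_k=DF[\be_k]$ and $F_{kl}=D^2F[\be_k,\be_l]$. Then
\[
\cL F=\frac12\sum_kF_{kk}+\sum_kF_k\pi_{1_k}+DF[b].
\]
Only the Taylor terms of degree one and two contribute to $\cO_1$. The term of degree one is $DF[\sS Y]=\cN(DF[Y])$. It contributes
\[
\Pi\cL\big(DF[Y]\big)=\frac12DF[\one]-DF[b]-\sum_kF_k\pi_{1_k}-\sum_kF_{kk}.
\]
The term of degree two is $\frac12D^2F[\sS Y,\sS Y]-\frac12DF[\sS(Y^2)]$. For a symmetric bilinear form $g$ we have $\Pi\cL(g[Y,Y])=\sum_{k,l}(1+\delta_{kl})g[\be_k,\be_l]$. The matrix $\Sigma_{kl}=\min(k,l)$ satisfies $(\sS\Sigma+\Sigma\sS^{\mathsf T})_{kl}=1+\delta_{kl}$. Hence
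\[
\Pi\cL\cN^{-1}(g[Y,Y])=\sum_{k,l}\Sigma_{kl}\,g[\be_k,\be_l].
\]
Since $\sS\Sigma\sS^{\mathsf T}$ is the identity and $\Sigma_{kk}=k$, the term of degree two contributes $\frac12\sum_kF_{kk}-\frac12DF[\one]$. Adding the two contributions gives $\cO_1=-\cL F$.

We have now expanded $\int\Phi\,\dd\mu(\vep,\eta)$ uniformly over measurable $|\Phi|\le1$. By induction on $j$, the $j$-th coefficient is the limit in norm, as $\eta\to0$, of the signed measures $\eta^{-j}(\mu(\vep,\eta)-\sum_{i<j}\eta^iA_i\mu(\vep))$. So it is a signed measure, and \eqref{reg} follows.
\end{proof}

\section{$L^2$ Bounds -- Proof of Theorem \ref{second}(ii) and (iii)}\label{sec:L2}

Let $\ell=N^{-1/2}$. Let $[z]_t$ be $z$ rounded down to the lattice $\ell\mathbb Z-t/\ell$, applied coordinatewise to vectors. In Nica's coupling, $B_x(\tau)$ is $N^{3/4}$ times the $\xi$-mass of $\{(t,z):0<t<\tau/N,\ [z]_t=\ell x-t/\ell\}$. By \cite[Sections 2.3--2.5]{Nica},
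\[
\sZ_N=\sum_k\tilde\beta_N^kI_k(\psi^N_k).
\]
Here $\ell^k\psi_k^N(\vec t,\vec z)$ is the probability that the rescaled non-intersecting Poisson bridges occupy $[z_j]_{t_j}$ at time $t_j$ for every $j$. These bridges run from $x^\ell=\ell(1,\dots,d)$ to a point $y^\ell$ within $O(\ell)$ of $(\zs,\dots,\zs)$. We compare $\psi_k^N$ with $\psi_k=\psi_k^{(\ts,\zs)}$ through Doob-transformed kernels, which Lun and Warren \cite{LW} used in the continuum.

\subsection{Kernel estimates}

Let $\sh(x)=\prod_{i<j}(x_j-x_i)$. Call $x\in\R^d$ \emph{admissible} at time $s$ if $\sh([x]_s)\neq0$. For $\delta=t-s>0$, put
\[
m(x,y)=\frac{\det[\rho(\delta,y_j-x_i)]}{\sh(x)\sh(y)},\qquad
m^\ell(x,y)=\frac{\det[\rho^\ell(\delta,[y_j]_t-[x_i]_s)]}{\sh([x]_s)\sh([y]_t)} .
\]
Here $\ell\rho^\ell(\delta,u)$ is the probability that a Poisson variable of mean $\delta/\ell^2$ equals $\delta/\ell^2+u/\ell$. The kernel $m$ is extended by continuity, and $m^\ell$ is zero at inadmissible points. Let
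\[
Q(x,y)=m(x,y)\sh(y)^2/d!,\qquad Q^\ell(x,y)=m^\ell(x,y)\sh([y]_t)^2/d! .
\]
Since $\sh$ is harmonic for the killed processes \cite{KOR}, these are probability densities in $y$, provided $x$ is admissible in the second case.

For a function $g$ on $\R^d$, let $g\,\mathsf n(z)$ be the measure $\sum_ig(y)\delta_z(y_i)\dd y$. Put $\|g\|_*^2=\int\|\,|g|\,\mathsf n(z)\|^2\dd z$.

\begin{lem}\label{kernel}
Let $x,y$ be admissible, let $x',y'$ lie within $O(\ell)$ of them, and put $\theta=\min(1,\ell/\sqrt\delta)$. Then
\begin{align*}
m+m^\ell&\le C\delta^{-d^2/2},&|m^\ell(x,y)-m(x',y')|&\le C\theta\delta^{-d^2/2},\\
\|Q(x',\cdot)\|_*+\|Q^\ell(x,\cdot)\|_*&\le C\delta^{-1/4},&\|Q^\ell(x,\cdot)-Q(x',\cdot)\|_*&\le C\theta\delta^{-1/4}.
\end{align*}
The bounds on $m$ and $Q$ hold at all points. The same estimates hold for the time-reversed kernels.
\end{lem}

\begin{proof}
By scaling, take $\delta=1$. For a symmetric Schwartz function $f$ on $\R^d$, let $Tf(x,y)=\sum_\sigma\operatorname{sgn}(\sigma)f(y-\sigma x)$. It is antisymmetric in $x$ and in $y$.

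Suppose a smooth function $g$ vanishes on $\{x_i=x_j\}$. Then $g/(x_i-x_j)$ is smooth. Its derivatives of order at most $r$ at $x$ are bounded by $C(1+|x_i-x_j|)^{-1}$ times the supremum, over the unit ball about $x$, of the derivatives of $g$ of order at most $r+1$. This follows from the Leibniz rule if $|x_i-x_j|\ge1$, and by integrating from the hyperplane otherwise.

Apply this to one factor of $\sh$ at a time. For every $q$, each derivative of $Tf/\sh(x)$ is bounded by a Schwartz seminorm of $f$ times
\[
\prod_{i<j}(1+|x_i-x_j|)^{-1}\sum_\sigma(1+|y-\sigma x|)^{-q}.
\]
For every $\sigma$ we also have $|\sh(y)|+|\nabla\sh(y)|\le C(1+|y-\sigma x|)^{d^2}\prod_{i<j}(1+|x_i-x_j|)$. Thus, up to a seminorm of $f$:
\begin{itemize}
\item $Tf/(\sh(x)\sh(y))$ and its gradient are bounded;
\item $\sh(y)Tf/\sh(x)$ and its gradient are bounded by $\sum_\sigma(1+|y-\sigma x|)^{-d-1}$, whose $\|\cdot\|_*$ norm in $y$ is bounded uniformly in $x$.
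\end{itemize}
Taking $f=\rho(1,\cdot)^{\otimes d}$ gives the bounds on $m$ and $Q$.

If $\ell\ge1$, the Karlin--McGregor formula gives $m^\ell\le\ell^{-d^2}$. Also $\|Q^\ell(x,\cdot)\mathsf n(z)\|$ is at most $1/\ell$ and has integral $d$. The claims follow in this case.

If $\ell<1$, choose a smooth function $\kappa$ that is supported in $[-3\pi/2,3\pi/2]$, equals $1$ near $0$, and satisfies $\sum_j\kappa(\cdot+2\pi j)=1$. By Fourier inversion,
\[
f_\ell(u)=\frac1{2\pi}\int\kappa(\ell\omega)\exp\big(\ell^{-2}(e^{\ii\ell\omega}-1-\ii\ell\omega)-\ii\omega u\big)\dd\omega
\]
agrees with $\rho^\ell(1,u)$ on the lattice. On the support of $\kappa(\ell\,\cdot)$, the function $\ell^{-2}(e^{\ii\ell\omega}-1-\ii\ell\omega)$ has real part at most $-c\omega^2$. It differs from $-\omega^2/2$ by $O(\ell(1+|\omega|)^3)$, and the same holds for each derivative. So $f_\ell-\rho(1,\cdot)=O(\ell)$ in every Schwartz seminorm. Apply the two bounds above to $f_\ell^{\otimes d}-\rho(1,\cdot)^{\otimes d}$, and use the gradient bounds to account for rounding and for the passage to $x',y'$. Time reversal amounts to a reflection of space.
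\end{proof}

\subsection{Comparison of the chaos series}

\begin{lem}\label{psi}
For $k\ge1$ and large $N$, uniformly over $K$,
\[
\|\psi_k\|_{L^2}^2+\|\psi^N_k\|_{L^2}^2\le\frac{C^k}{\Gamma(k/2)},\qquad\|\psi_k^N-\psi_k\|_{L^2}^2\le\frac{C^k\ell}{\Gamma(k/2)}.
\]
\end{lem}

\begin{proof}
Put $t_0=0$, $t_{k+1}=\ts$ and $\delta_i=t_{i+1}-t_i$. Use a subscript $i$ for the kernels on the $i$-th gap. Let $\delta_j\ge\ts/(k+1)$ be a longest gap. By the Markov property,
\[
m^\ell_{0,\ts}(x^\ell,y^\ell)\,\psi^N_k(\vec t,\vec z)=\iint\lambda(\dd x)\,m^\ell_j(x,y)\,\bar\lambda(\dd y),\qquad
\lambda=\delta_{x^\ell}\,Q^\ell_0\mathsf n(z_1)\cdots Q^\ell_{j-1}\mathsf n(z_j).
\]
The measure $\bar\lambda$ is built in the same way from $y^\ell$, using the time-reversed kernels and $z_k,\dots,z_{j+1}$. The same identity holds for $\psi_k$, with the continuum kernels and endpoints. By Lemma \ref{kernel}, the two prefactors differ by $O(\ell)$, and the continuum one is bounded below.

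For a signed measure $\lambda$ and a kernel $R$, Minkowski's inequality gives
\[
\int\|\lambda R\,\mathsf n(z)\|^2\dd z\le\|\lambda\|^2\sup_x\|R(x,\cdot)\|_*^2 .
\]
Replace the discrete kernels by the continuum ones, one at a time, starting with $m_j^\ell$ and working outward. In this order, discrete kernels are only applied at admissible points. Bound the middle kernel in supremum norm and the others by the last display. Lemma \ref{kernel} gives
\[
\int|\psi_k^N-\psi_k|^2\dd\vec z\le C^k\prod_{i=0}^k\delta_i^{-1/2}\sum_{i=0}^k\min(1,\ell^2/\delta_i).
\]
Integrate over the simplex. By the Dirichlet integral, each term of the sum contributes at most
\[
\frac{C^k}{\Gamma(k/2)}\int_0^{\ts}\frac{\min(1,\ell^2/\delta)}{\sqrt{\delta(\ts-\delta)}}\,\dd\delta\le\frac{C^k\ell}{\Gamma(k/2)}.
\]
The first bound of the lemma follows in the same way, without the sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(ii)]
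For $p\ge2$, hypercontractivity gives $\|I_k(g)\|_p\le(p-1)^{k/2}\|g\|_{L^2}$. The upper bound follows by summing Lemma \ref{psi} over $k$.

For the lower bound we use the first chaos near time $0$. We have $\int\psi_1^N(t,z)^2\dd z\le d/\ell$. The function $\psi_1(t,\cdot)$ is the one-point function of the $d\times d$ GUE, translated and rescaled by $\sqrt{t(\ts-t)/\ts}$. So $\int\psi_1(t,z)^2\dd z\ge ct^{-1/2}$. Restricting to $t<\kappa\ell^2$ gives
\[
\|\sZ_N-\sZ\|_2\ge(c\kappa^{1/4}-C\kappa^{1/2})\ell^{1/2}.
\]
Choose $\kappa$ small. This settles $p\ge2$. The case $p<2$ follows from $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ and the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(iii)]
Given $(\ts,\zs)\in K$, choose $t'\in N^{-2}\mathbb Z$ within $N^{-2}$ of $\ts$, and define $z'$ by $t'N+z'\sqrt N=x^\star$. Then $|z'-\zs|\le2N^{-1/2}$, and there are $O(N^3)$ possible points $(t',z')$. By (ii) with $p$ large and the Borel--Cantelli lemma, the largest error over these points is almost surely $o(N^{-\gamma})$.

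The field $\sZ$ is locally H\"older continuous, of any order below $1/4$ in time and below $1/2$ in space \cite{LW}. So its values at $(\ts,\zs)$ and $(t',z')$ differ by $o(N^{-\gamma})$, uniformly over $K$.

Finally, fix $x^\star$. As a process in $\ts$, $\sZ_N$ has the law of $\cY_d(z)/\E\cY_d(z)$ for the list of $M=x^\star+d$ entries $\beta^2\ell$. Here $z=\beta^2\ell(\ts N-M)$ stays in a bounded interval. By Proposition \ref{mom}(a) and Kolmogorov's criterion, the $\frac13$-H\"older seminorm of this process in $z$ has bounded moments. Passing from $\ts$ to $t'$ changes $z$ by $O(N^{-3/2})$. A union bound over the $O(N)$ values of $x^\star$ and the Borel--Cantelli lemma show that $\sZ_N$ changes by $o(N^{-\gamma})$ almost surely.
\end{proof}

\end{document}
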